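\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\def\CC{\mathbb C}
\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\RR{\mathbb R}
\def\cbar{\overline{\CC}}
\def\smm{{\setminus}}
\def\om{\omega}
\def\ep{\varepsilon}
\def\La{\Lambda}
\def\G{\Gamma}
\def\tei{\mathrm{Teich}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem*{theoremA}{Theorem A}

\begin{document}
\title{The classification of mixing rational maps \\ with constant Thurston pullback mapping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify all mixing rational maps with constant Thurston pullback mapping (CTP maps). Up to post-composition, they are the power maps, an infinite family indexed by the torsion points of the equianharmonic elliptic curve, and one map of degree $8$. In the regular case, we construct two infinite families of minimal CTP maps, and we prove that an indecomposable CTP map of large degree is a power map.
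\end{abstract}

\section{Introduction}
Thurston's characterization of rational maps \cite{DH} rests on a holomorphic map between Teichm\"uller spaces, obtained by pulling back complex structures under a branched covering. Buff, Epstein, Koch and Pilgrim \cite{BEKP} found that this map can be constant. This happens exactly when no curve has an essential pre-image; see \cite{BEKP} and \cite[Theorem 5.1]{KPS}. A post-critically finite map with this property has no completely stable multicurve along which it could be decomposed. Following Cui and Wang \cite{CW}, we call a marked rational map with constant pullback mapping a CTP map.

The first examples, due to McMullen \cite{BEKP}, factor through a sphere with three marked points. Saenz \cite{S} found examples that do not, one of them of degree $4$. Further examples come from torsion points of elliptic curves \cite{BF}, and Filom \cite{F} obtained general restrictions. Pilgrim \cite[Question 3.3]{P} asked for a description of the CTP maps with four marked points in the source and in the target that do not arise from McMullen's construction. Cui and Wang divided marked maps into regular, mixing and branched ones. They proved that regular and mixing CTP {\it polynomials} all come from McMullen's construction, and they found one mixing rational map, of degree $12$, that does not.

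Here we settle the mixing case for all rational maps. The example of Cui and Wang turns out to belong to an infinite family. Up to post-composition, there is exactly one further example outside McMullen's construction, namely $z^6-6z^2-3z^{-2}$. In particular, this answers Pilgrim's question for mixing maps. We also show that the regular case is much richer than the known examples suggest, and that it is nevertheless finite for indecomposable maps other than power maps. We do not classify all regular CTP maps, and we do not treat the branched case.

The proofs regard the marked points as branches of $f^{-1}$ and study the places where these branches collide. In the mixing case three branches satisfy a linear relation, as Cao verified for the degree $12$ example in \cite[Appendix]{CW}. Linear relations among inverse branches have been studied, mainly for polynomials, in the theory of zero-dimensional Abelian integrals \cite{ABM,GP}. Our key observation is that the three branches can go to infinity in at most four ways. This confines them to a plane curve of degree at most four, whatever the degree of $f$.

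The results are stated in \S2, and the basic tools are collected in \S3. The examples are constructed in \S4. The classification is proved in \S5, and indecomposable maps are treated in \S6.

\section{Main results}
Let $f$ be a rational map with $\deg f\ge 2$, and let $V_f$ be its set of critical values. A {\bf marked rational map} is a pair $(f,A)$, where $A\subset\cbar$ is finite and $\#A\ge 4$. We thus exclude the trivial case of three marked points. Set $B=f(A)\cup V_f$. For each orientation preserving homeomorphism $\phi_0$ of $\cbar$, there is another one, $\phi_1$, such that $\phi_0\circ f\circ\phi_1^{-1}$ is rational. The {\bf Thurston pullback mapping} is
$$
\sigma_{f,A}:\tei(\cbar,B)\to\tei(\cbar,A),\qquad[\phi_0]\mapsto[\phi_1].
$$

\begin{definition}
The pair $(f,A)$ is a {\bf CTP} map if $\sigma_{f,A}$ is constant. Its {\bf regular set} is $E=A\smm f^{-1}(V_f)$. It is {\bf regular} if $E=A$, {\bf branched} if $E=\emptyset$, and {\bf mixing} otherwise.
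\end{definition}

If $(f_0,A)$ is a CTP map, then so is $(g\circ f_0,A)$ for every non-constant rational map $g$, because its pullback mapping factors through $\sigma_{f_0,A}$ \cite[Lemma 4.2]{CW}. We call a CTP map $(f,A)$ {\bf minimal} if $\deg g=1$ whenever $f=g\circ f_0$ and $(f_0,A)$ is a CTP map.

A pair $(f,A)$ satisfies {\bf McMullen's condition} if $f=g\circ s$ with $\deg s\ge2$ and $\#(s(A)\cup V_s)=3$. It satisfies {\bf Saenz's condition} if, in a suitable coordinate, $f=g\circ S$ and $A$ is a regular fiber of
$$
S(x)=x^3-6x-\frac3x.
$$
Each of these conditions implies that $(f,A)$ is a CTP map \cite{BEKP,S}.

\vskip 0.24cm
Let $\om=e^{2\pi i/3}$ and $\La=\ZZ[\om]$. Denote by $\wp$, $\zeta_\La$ and $\sigma_\La$ the Weierstrass functions of the lattice $\La$. Given $T\in\QQ(\om)\smm\La$, let $\alpha$ generate the ideal $\{\beta\in\La:\beta T\in\La\}$, and set
$$
z_T(t)=\zeta_\La(t)-\zeta_\La(t-T),\qquad r(t)=\om t+T.
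$$
The elliptic function $z_T$ has degree two and is invariant under $t\mapsto T-t$. The function $\wp(\alpha t)$ is also invariant under this involution. So there is a rational map $R_T$, of degree $3|\alpha|^2$, such that
$$
R_T(z_T(t))=\wp(\alpha t)^3.
$$
Finally, set $M(z)=S(z^2)=z^6-6z^2-3z^{-2}$.

\begin{theorem}\label{main}
A mixing marked rational map $(f,A)$ is a CTP map if and only if, after a M\"obius change of coordinate in the source, $f=g\circ f_0$, where $g$ is rational and $(f_0,A)$ is of one of the following types.
\begin{itemize}
\item[{\rm(I)}] $f_0(z)=z^n$ and $A\subset\{0,\infty\}\cup\{z:z^n=1\}$.
\item[{\rm(II)}] $f_0=R_T$ and $A=\{\infty,\,z_T(t),\,z_T(r(t)),\,z_T(r^2(t))\}$, where $\wp(\alpha t)^3\notin V_{R_T}$.
\item[{\rm(III)}] $f_0=M$ and $A=\{\infty,\,u+v,\,u+\om v,\,u+\om^2v\}$, where $u(u^3+v^3)=1$ and $M(u+v)\notin V_M$.
\end{itemize}
The type is determined by $(f,A)$. In type {\rm(II)}, so is $T$, modulo $\La$ and up to multiplication by a sixth root of unity. McMullen's condition holds exactly in type {\rm(I)}.
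\end{theorem}

The example of Cui and Wang has degree $12$ and does not satisfy McMullen's condition \cite[\S4]{CW}. The only map of type (II) or (III) whose degree divides $12$ is $R_{1/2}$, so this is their example.

A rational map is {\bf indecomposable} if it is not a composition of two maps of degree at least two. The next two results concern the regular case.

\begin{theorem}\label{regular}
For each of the following maps $f$, there is a set $A$ of four points such that $(f,A)$ is a minimal regular CTP map:
\begin{itemize}
\item[{\rm(1)}] $K_n(z)=(z-1/z)^n$, for every even $n\ge4$;
\item[{\rm(2)}] $S\circ L_n$, where $L_n$ is a suitable Latt\`es map of degree $n^2$, for infinitely many $n$;
\item[{\rm(3)}] an indecomposable map of degree $16$ with four critical values.
\end{itemize}
None of them satisfies McMullen's condition or Saenz's condition.
\end{theorem}

\begin{theorem}\label{indec}
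There is a constant $N$ with the following property. If $(f,A)$ is a regular or mixing CTP map, $f$ is indecomposable and $\deg f\ge N$, then $f$ is a power map up to M\"obius changes of coordinate in the source and the target.
\end{theorem}

Theorem \ref{indec} uses a theorem of Neftin and Zieve \cite{NZ}, and hence the classification of finite simple groups. The other results do not.

For a post-critically finite map $f$ with post-critical set $P_f$, we obtain the following.

\begin{corollary}\label{dyn}
{\rm(1)} Suppose that $(f,P_f)$ is a CTP map, that $P_f\ne V_f$, and that $f$ is not constant on $P_f$. Then $(f,P_f)$ is as in Theorem \ref{main}.

{\rm(2)} Let $f_0$ be any of the maps $R_T$, $M$, $K_n$. Then there is a M\"obius map $\mu$ such that $f=\mu\circ f_0$ is post-critically finite, $\#P_f=4$, and $(f,P_f)$ is a CTP map that does not satisfy McMullen's condition.
\end{corollary}

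\section{Basic properties}
\subsection{Marked set}
We identify each point $a\in E$ with the {\bf branch} of $f^{-1}$ near $f(a)$ that takes the value $a$. We regard the points of $A\smm E$ as constant functions. The first two assertions of the next lemma are \cite[Lemma 3.4]{CW}.

\begin{lemma}\label{marked}
Let $(f,A)$ be a CTP map with $E\ne\emptyset$. Then $f(E)$ is a single point, $\#(A\smm E)\le2$, and any four of the functions in $A$ have constant cross-ratio.
\end{lemma}

\begin{proof}
Move the points of $f(E)$ independently, by a homeomorphism $\phi_0$ supported in small disks around them. Its lift $\phi_1$ satisfies $f\circ\phi_1=\phi_0\circ f$. It moves the points of $E$ along their branches and fixes $A\smm E$. Since $\sigma_{f,A}$ is constant, no cross-ratio changes.

Move only one value $b\in f(E)$. If three points of $A$ stayed fixed, then all would. So at most two points of $A$ lie outside $f^{-1}(b)$.

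Suppose that $f(E)$ contains a second value $b'$. Then $A$ consists of two points $a_1,a_2$ over $b$ and two points $a_3,a_4$ over $b'$. The constancy of the cross-ratio gives $a_2=\gamma\circ a_1$, where $\gamma\ne\mathrm{id}$ is a M\"obius map fixing $a_3$ and $a_4$. But $\gamma$ is determined by the branches $a_1,a_2$, whereas $a_3$ and $a_4$ move with $b'$. This is a contradiction.
\end{proof}

\subsection{Collisions}
Finitely many branches at a regular value $b$ continue to meromorphic functions on a compact Riemann surface $X$. We may take for $X$ the surface of the field they generate, or the Galois closure of $f$. The function $F=f\circ a$ on $X$ is the same for all these branches $a$. Two branches $a,a'$ {\bf collide} at $x\in X$ if $a(x)=a'(x)$ in $\cbar$. Any two branches collide somewhere: at a zero of $a-a'$, or at a pole of $a$ if $a-a'$ is constant.

\begin{lemma}\label{local}
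Let two distinct branches $a,a'$ collide at $x$, and set $c=a(x)$. Choose local coordinates at $c$ and $f(c)$ in which $f$ is $w\mapsto w^e$. Then $w\circ a'=\ep\cdot w\circ a$ near $x$, where $\ep\ne1$ and $\ep^e=1$. If $a$ and $a'$ generate the function field of $X$, then $a$ has local degree one at $x$, and $x$ is determined by $c$ and $\ep$.
\end{lemma}

\begin{proof}
The first assertion follows from $(w\circ a')^e=(w\circ a)^e$. Under the extra hypothesis, every meromorphic function on $X$ is a Laurent series in $w\circ a$ near $x$, and this series depends only on $c$ and $\ep$. The rest follows, because some meromorphic function has a simple zero at $x$, and meromorphic functions separate points.
\end{proof}

We call $\ep$ the {\bf multiplier} of $a'$ relative to $a$. The next lemma extends the argument given in \cite[\S3.2]{P} for the map $S$.

\begin{lemma}\label{crit}
Let $A=\{a_1,a_2,a_3,a_4\}$ lie in a regular fiber of $f$. The following are equivalent.
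\begin{itemize}
\item[{\rm(a)}] $(f,A)$ is a CTP map.
\item[{\rm(b)}] The four branches have constant cross-ratio.
\item[{\rm(c)}] No cycle of the monodromy along a path from $f(A)$ to a critical value, around it and back, contains exactly two points of $A$.
\end{itemize}
\end{lemma}

\begin{proof}
Condition (c) says that wherever two of the branches collide, a third takes the same value. Let $\chi$ be the cross-ratio, regarded as a function on $X$.

Lemma \ref{marked} shows that (a) implies (b). If (c) fails at $x$, then $\chi(x)\in\{0,1,\infty\}$. So (b) implies (c).

Assume (c). By Lemma \ref{local}, where exactly three branches collide, $\chi$ is a cross-ratio of $\infty$ and three distinct roots of unity. Where all four collide, it is a cross-ratio of four distinct roots of unity. So $\chi$ has no poles. Hence it is constant, and its value is an algebraic number.

Condition (c) is topological, so it also holds for every pair $(\phi_0\circ f\circ\phi_1^{-1},\phi_1(A))$. Thus the cross-ratio of $\phi_1(A)$ is a continuous function of $[\phi_0]$ with algebraic values, and therefore constant. Since $\tei(\cbar,A)$ is a covering space of the moduli space, $\sigma_{f,A}$ is constant.
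\end{proof}

\begin{lemma}\label{belyi}
Suppose that $\#V_f=3$ and $A=\{\infty,a_1,a_2,a_3\}$, where $f(\infty)\in V_f$ and the $a_k$ lie in one regular fiber. If the branches satisfy $a_1+\om a_2+\om^2a_3=0$, then $(f,A)$ is a CTP map.
\end{lemma}

\begin{proof}
Here $\tei(\cbar,B)$ is the universal covering of $\cbar\smm V_f$. The composition of $\sigma_{f,A}$ with the projection to moduli space is the analytic continuation of the cross-ratio of $\infty,a_1,a_2,a_3$. This cross-ratio is constant.
\end{proof}

\subsection{Monodromy group}
\begin{lemma}\label{two}
Let $(f,A)$ be a regular CTP map with $A=\{a_1,a_2,a_3,a_4\}$. For $i\ne j$, let $G_{ij}$ be the subgroup of the monodromy group that fixes $a_i$ and $a_j$. Then the $G_{ij}$-orbit of each $a_k$ has at most two points.
\end{lemma}

\begin{proof}
We may assume $(i,j,k)=(1,2,3)$. Let $X$ be the Galois closure and let $\lambda$ be the constant cross-ratio. For $\gamma\in G_{12}$, the branches $a_1,a_2,\gamma a_3,\gamma a_4$ also have cross-ratio $\lambda$. By the proof of Lemma \ref{crit}, a collision of exactly three of them forces $\lambda\notin\RR$, and a collision of all four forces $\lambda\in\RR$.

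{\it Case 1. $\lambda\notin\RR$.} Fix a point $x$ where $a_1$ and $a_2$ collide. Exactly one of $\gamma a_3$ and $\gamma a_4$ collides with them at $x$. Once we know which one, its multiplier is determined by $\lambda$ and the multiplier of $a_2$. This determines that branch, and $\lambda$ then determines the remaining one. So there are at most two possibilities for $(\gamma a_3,\gamma a_4)$.

{\it Case 2. $\lambda\in\RR$.} Set $h=(a_3-a_1)/(a_3-a_2)$. The function $\gamma h/h$ is a cross-ratio of $a_1,a_2,a_3,\gamma a_3$. It can have a zero or a pole only where $a_3$ or $\gamma a_3$ collides with $a_1$ or $a_2$. At such a point $a_1,a_2,a_3,\gamma a_3$ all collide, and by Lemma \ref{local} the value of $\gamma h/h$ is finite, non-zero and real. Hence $\gamma h/h$ is a real constant. Thus $\gamma\mapsto\gamma h/h$ is a homomorphism from a finite group to $\RR^*$, and $\gamma h=\pm h$. Since $\gamma h$ determines $\gamma a_3$, the lemma follows.
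\end{proof}

\section{Examples}
\subsection{Mixing case}
\begin{lemma}\label{exR}
The pairs of type {\rm(II)} are mixing CTP maps. Their three branches generate the function field of $\CC/\La$.
\end{lemma}

\begin{proof}
Set $a_k(t)=z_T(r^{k-1}(t))$. Since $\alpha T\in\La$ and $\wp(\om t)=\om\wp(t)$, we have $R_T(a_k(t))=\wp(\alpha t)^3$ for $k=1,2,3$. Using $\zeta_\La(\om t)=\om^2\zeta_\La(t)$ and $r^2(t)=\om^2(t-T)$, we find
\begin{align*}
a_1&=\zeta_\La(t)-\zeta_\La(t-T),\\
\om a_2&=\zeta_\La(t+\om^2T)-\zeta_\La(t),\\
\om^2a_3&=\zeta_\La(t-T)-\zeta_\La(t+\om^2T).
\end{align*}
So $a_1+\om a_2+\om^2a_3=0$.

The points $0,T,-\om^2T$ are distinct modulo $\La$. Hence the $a_k$ are distinct, and the poles of $a_2$ are not invariant under $t\mapsto T-t$. So $a_2$ is not a function of $a_1$, and the two generate the function field of $\CC/\La$.

The function $\wp(\alpha t)^3$ has three critical values, so $\#V_{R_T}\le3$. Equality holds, since otherwise all branches would be M\"obius functions of one another. The map $R_T$ has local degree $6$ at $\infty=z_T(0)$. Now apply Lemma \ref{belyi}.
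\end{proof}

Let $\G$ be the smooth plane quartic $u(u^3+v^3)=1$. On $\G$, set
\begin{equation}\label{zk}
z_k=u+\om^{k-1}v\quad(k=1,2,3),\qquad z_4=(\om-\om^2)u.
\end{equation}
Then
\begin{equation}\label{lin}
z_3=-\om z_1-\om^2z_2,\qquad z_4=-\om^2z_1+\om z_2.
\end{equation}

\begin{lemma}\label{exM}
On $\G$, we have $M(z_k)=v^6+20u^3v^3-8u^6$ for $1\le k\le4$. The pairs of type {\rm(III)} are mixing CTP maps.
\end{lemma}

\begin{proof}
On $\G$ we have $1/z_1=u(u^2-uv+v^2)$. Hence
\begin{align*}
M(z_1)&=(u+v)^6-6u(u+v)^2(u^3+v^3)-3u^2(u^2-uv+v^2)^2\\
&=v^6+20u^3v^3-8u^6.
\end{align*}
This is invariant under $v\mapsto\om v$, which gives the cases $k=2,3$. Substituting $v^3=u^{-1}-u^3$ turns it into $u^{-2}+18u^2-27u^6=S(-3u^2)=M(z_4)$.

Since $S'(x)=3(x^2-1)^2/x^2$, we have $V_M=V_S=\{8,-8,\infty\}$. Also $M(\infty)=\infty$. Lemma \ref{belyi} applies by \eqref{lin}.
\end{proof}

The quartic and the sextic above are the classical invariants of the complex reflection group $G_4$, of order $24$.

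\subsection{Regular case}
We now prove Theorem \ref{regular}. To check minimality, we use the following remark. Let $(f,A)$ be regular, and suppose that $f=g\circ h$ and $(h,A)$ is a CTP map. Then $h(A)$ is a single point by Lemma \ref{marked}. So the functions $h\circ a_k$ are one and the same branch of $g^{-1}$.

\vskip 0.24cm
\noindent{\it Proof of Theorem \ref{regular}} (1).
Set $q(z)=z-1/z$ and let $\ep$ be a primitive $n$-th root of unity. Define $z'$ locally by $q(z')=\ep q(z)$. Then $z,-z,z',1/z'$ are four distinct branches of $K_n^{-1}$, and
$$
\frac{(z-z')(-z-1/z')}{(z-1/z')(-z-z')}=\frac{q(z)-q(z')}{q(z)+q(z')}=\frac{1-\ep}{1+\ep}.
$$
By Lemma \ref{crit}, they define a regular CTP map.

Suppose that $h$ agrees on the four branches. Then $h$ is invariant under $z\mapsto-z$ and $z\mapsto1/z$, so $h=h_1(q^2)$. Moreover $h_1(\ep^2q^2)=h_1(q^2)$, so $h$ is a function of $q^n=K_n$. Thus the CTP map is minimal. \qed

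\vskip 0.24cm
The second family depends on an identity for $\wp$.

\begin{lemma}\label{wp}
Let $t_3=-\om t_1-\om^2t_2$ and $t_4=-\om^2t_1+\om t_2$. Then the cross-ratio of $\wp(t_1),\dots,\wp(t_4)$ does not depend on $(t_1,t_2)\in\CC^2$.
\end{lemma}

\begin{proof}
Write $t_1,\dots,t_4$ as the linear forms \eqref{zk} in $(u,v)\in\CC^2$. Then
\begin{align*}
t_1-t_2&=(1-\om)v,& t_1+t_2&=2u-\om^2v,\\
t_3-t_4&=-\om(2u-\om v),& t_3+t_4&=-\om^2(2u-v).
\end{align*}
Recall that $\wp(s)-\wp(t)=-\sigma_\La(s-t)\sigma_\La(s+t)/(\sigma_\La(s)\sigma_\La(t))^2$ and that $\sigma_\La(-\om t)=-\om\sigma_\La(t)$. Therefore
$$
(\wp(t_1)-\wp(t_2))(\wp(t_3)-\wp(t_4))=\frac{\sigma_\La((1-\om)v)\prod_{j=0}^2\sigma_\La(2u-\om^jv)}{\prod_{k=1}^4\sigma_\La(t_k)^2}.
$$
Replacing $v$ by $\om v$ permutes $t_1,t_2,t_3$ cyclically, fixes $t_4$, and multiplies the right side by $\om$. So
$$
(\wp(t_2)-\wp(t_3))(\wp(t_1)-\wp(t_4))=\om\,(\wp(t_1)-\wp(t_2))(\wp(t_3)-\wp(t_4)).\qedhere
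$$
\end{proof}

\noindent{\it Proof of Theorem \ref{regular}} (2).
Fix $\nu\notin V_S$ and consider the elliptic curve
$$
y^2=x(S(x)-\nu)=x^4-6x^2-\nu x-3.
$$
The quadratic invariant of this quartic is $12\cdot(-3)+(-6)^2=0$. So the curve is isomorphic to $\CC/\La$. Put the origin at a ramification point of $x$. Then $x=x(t)$ is a M\"obius function of $\wp(t)$. For $n\ge2$, define $L_n$ by $L_n(x(t))=x(nt)$, and set $f=S\circ L_n$.

Let $F$ be the common value of the functions $M(z_k)$ on $\G$. Let $\widetilde\G$ be the compact Riemann surface of $\tau=\sqrt{F-\nu}$ over $\G$. The formulas $(x,y)=(z_k^2,z_k\tau)$ define four holomorphic maps $P_k:\widetilde\G\to\CC/\La$, with $P_k^*(dx/y)=2\,dz_k/\tau$. By \eqref{lin}, the maps
$$
P_3+\om P_1+\om^2P_2\qquad\text{and}\qquad P_4+\om^2P_1-\om P_2
$$
are constant. The first vanishes where $v=0$, since there $P_1=P_2=P_3$. The second vanishes where $v=2\om u$, since there $z_4=z_1=-z_2$ and hence $P_4=P_1=-P_2$. So both are zero.

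Near a point with $F\notin V_f$, we may therefore lift the $P_k$ to $\CC$-valued functions $p_k$ that satisfy the relations \eqref{lin}. Set $a_k=x(p_k/n)$. Then $L_n(a_k)=z_k^2$ and $f(a_k)=F$. So the $a_k$ are four distinct branches of $f^{-1}$. By Lemmas \ref{wp} and \ref{crit}, they define a regular CTP map.

The forms $dz_1/\tau$ and $dz_2/\tau$ are linearly independent, and a non-zero holomorphic form cannot have only imaginary periods. So the periods of $(p_1,p_2)$ span $\CC^2$ over $\RR$. They thus form a subgroup of some finite index $n_0$ in $\La^2$. Let $n$ be prime to $n_0$. Then every class in $(\La/n\La)^2$ contains a period.

Suppose that $h$ agrees on the four branches. Analytic continuation gives
$$
h\big(x((p_1+\lambda_1)/n)\big)=h\big(x((p_2+\lambda_2)/n)\big)\qquad\text{for all }\lambda_1,\lambda_2\in\La.
$$
So $h\circ x$ has period lattice containing $\La/n$, and $h=h_1\circ L_n$. The map $h_1$ agrees on the four branches $z_k^2$ of $S^{-1}$, so it is a function of $S$. Thus the CTP map is minimal. \qed

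\vskip 0.24cm
\noindent{\it Proof of Theorem \ref{regular}} (3).
We use Saenz's map in the form $S_0(w)=w^3(2-w)/(2w-1)$. It satisfies $S_0(\frac{x-1}{x+1})=\frac{S(x)+8}{S(x)-8}$. The monodromy at each of its critical values $0,1,\infty$ is a $3$-cycle. So its monodromy group is the alternating group $\mathfrak A_4$, and its fibers have constant cross-ratio by Lemma \ref{crit}.

Fix $\kappa\in\CC\smm\{0,1\}$. In terms of $z=w_1w_2$ and $s=w_1+w_2$, the equation $S_0(w_1)S_0(w_2)=\kappa$ reads
$$
2s\,(z^3-\kappa)=z^4+4z^3-4\kappa z-\kappa.
$$
The right side does not vanish when $z^3=\kappa$. So $z$ determines the unordered pair $\{w_1,w_2\}$, and
$$
H(z)=S_0(w_1)+S_0(w_2)
$$
is a rational function of $z$. For generic $b=y+\kappa/y$, the product $(w_1,w_2)\mapsto w_1w_2$ is a bijection
$$
S_0^{-1}(y)\times S_0^{-1}(\kappa/y)\to H^{-1}(b).
$$
Hence $\deg H=16$ and $V_H=\{\infty,1+\kappa,\pm2\sqrt\kappa\}$. Fix one branch $w_2$ and let $w_1$ run over $S_0^{-1}(y)$. The four products have the same cross-ratio as $S_0^{-1}(y)$. By Lemma \ref{crit}, they define a regular CTP map.

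Loops in the $y$-sphere act on the two factors separately, and they induce $\mathfrak A_4$ on each. A loop around $y=1$ acts by a $3$-cycle on the first factor and trivially on the second. Taking conjugates, and arguing in the same way at $y=\kappa$, we see that the monodromy group of $H$ contains $\mathfrak A_4\times\mathfrak A_4$. It also contains elements that exchange the two factors. So a point stabilizer has orbits of lengths $1,6,9$. A non-trivial block would have $7$ or $10$ points, and neither number divides $16$. Thus $H$ is indecomposable, and the CTP map is minimal. \qed

\vskip 0.24cm
It remains to prove the last sentence of Theorem \ref{regular}. Suppose that $E\ne\emptyset$ and that $f=g\circ s$ satisfies McMullen's condition. Then $s(E)$ is disjoint from $V_s$. So
\begin{equation}\label{mc}
\#V_s=2\quad\text{and}\quad\#s(E)=1.
\end{equation}
Hence a minimal regular CTP map that satisfies McMullen's condition has only two critical values. One that satisfies Saenz's condition has degree $4$. The maps above have at least three critical values and degree at least $8$.

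\section{Mixing CTP maps}
In this section we prove Theorem \ref{main}. In \S\S5.1--5.3, $(f,A)$ is a CTP map with $A\smm E=\{\infty\}$, and $a_1,a_2,a_3$ are three distinct branches in $E$. By Lemma \ref{marked},
\begin{equation}\label{rel}
\beta_1a_1+\beta_2a_2+\beta_3a_3=0,
\end{equation}
where the $\beta_k$ are non-zero constants with sum zero.

Let $X$ be the compact Riemann surface of the field $\CC(a_1,a_2,a_3)$. Any two of the branches generate this field, so all of Lemma \ref{local} applies. Since $F=f\circ a_k$, the three functions $a_k$ have the same degree $m$ on $X$.

\subsection{Poles of the branches}
By \eqref{rel}, a pole of one branch is a pole of at least two. By Lemma \ref{local}, all poles are therefore simple. We say that a pole is of {\bf type $k$}, for $k=1,2,3$, if $a_k$ is finite there. It is of {\bf type $0$} if all three branches are infinite there.

\begin{lemma}\label{poles}
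There is at most one pole of each type, and $m\le3$. If $m=1$, then $a_2$ and $a_3$ are affine functions of $a_1$. If $m\ge2$, then there are poles $x_1,x_2,x_3$ of types $1,2,3$, and after renumbering,
\begin{equation}\label{equi}
a_1+\om a_2+\om^2a_3=0.
\end{equation}
In this case a pole $x_0$ of type $0$ exists if and only if $m=3$.
\end{lemma}

\begin{proof}
Let $\{i,j,k\}=\{1,2,3\}$. At a pole of type $k$, the ratio $a_j/a_i$ takes the value $-\beta_i/\beta_j$. By Lemma \ref{local}, there is at most one such pole, and if there is one, then $|\beta_i|=|\beta_j|$.

At a pole of type $0$, the values $\ep_2,\ep_3$ of $a_2/a_1$ and $a_3/a_1$ are roots of unity different from $1$, and
\begin{equation}\label{circ}
\beta_1+\beta_2\ep_2+\beta_3\ep_3=0.
\end{equation}
Two circles with different centers meet in at most two points. So \eqref{circ} has at most two solutions with $|\ep_2|=|\ep_3|=1$, and one of them is $(1,1)$. By Lemma \ref{local}, there is at most one pole of type $0$.

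Let $n_k\in\{0,1\}$ be the number of poles of type $k$. Counting the poles of each branch gives
$$
m=n_0+n_2+n_3=n_0+n_1+n_3=n_0+n_1+n_2.
$$
So $n_1=n_2=n_3$. If this number is $0$, then $m=1$ and the three branches have the same pole. They are then affine functions of one another. If it is $1$, then $m=2+n_0$ and $|\beta_1|=|\beta_2|=|\beta_3|$. Since the $\beta_k$ sum to zero, \eqref{equi} follows.
\end{proof}

From now on assume $m\ge2$. By \eqref{equi}, we may write
$$
a_k=u+\om^{k-1}v\qquad(k=1,2,3)
$$
with $u,v$ meromorphic on $X$. The solution of \eqref{circ} other than $(1,1)$ is now $(\om,\om^2)$. Set $\eta=-\om^2=e^{\pi i/3}$.

\begin{lemma}\label{sym}
There is an automorphism $r$ of $X$ such that $a_k\circ r=a_{k+1}$, with indices modulo $3$. It satisfies $F\circ r=F$, $u\circ r=u$ and $v\circ r=\om v$. The function $u$ has degree $3$, with simple poles at $x_1,x_2,x_3$. Thus $u$ is the quotient map by $r$.
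\end{lemma}

\begin{proof}
By \eqref{equi}, both $a_2/a_1$ at $x_3$ and $a_3/a_2$ at $x_1$ take the value $\eta$. By Lemma \ref{local}, the pair $(a_1,a_2)$ near $x_3$ and the pair $(a_2,a_3)$ near $x_1$ parametrize the same germ of curve in $\cbar\times\cbar$. So the two pairs satisfy the same irreducible polynomial equation. Each pair generates the function field, so there is an automorphism $r$ with $a_1\circ r=a_2$ and $a_2\circ r=a_3$. By \eqref{equi}, $a_3\circ r=a_1$. The three identities follow.

We have $3u=a_1+a_2+a_3$. Since $1+\eta\ne0$, this function has a simple pole at $x_3$, and by symmetry at $x_1$ and $x_2$. It is finite at $x_0$, if that point exists, because $1+\om+\om^2=0$.
\end{proof}

\subsection{The cubic case}
\begin{lemma}\label{cubic}
Suppose $m=2$. Then, after an affine change of coordinate, there is $T\in\QQ(\om)\smm\La$ such that $X=\CC/\La$, $a_k=z_T\circ r^{k-1}$ with $r(t)=\om t+T$, and $f=g\circ R_T$ for some rational map $g$.
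\end{lemma}

\begin{proof}
The function $v=(a_1-a_2)/(1-\om)$ has simple poles at $x_1,x_2,x_3$ and no others. So it has degree $3$. At a zero of $v$, all three branches collide at a finite point. By Lemma \ref{local}, $a_1$ is a local coordinate there, and the multipliers of $a_2,a_3$ satisfy \eqref{circ}. So they are $\om,\om^2$. It follows that the zero of $v$ is simple and that $du=0$ there. Hence the three zeros of $v$ are fixed by $r$.

Every fixed point of $r$ is a zero or a pole of $v$, and $r(x_{k+1})=x_k$. So $r$ has exactly three fixed points, and its derivative at each of them is $\om$. By the Riemann--Hurwitz formula for $u$, the surface $X$ has genus one. Thus $X=\CC/\La$. Put the origin at $x_3$ and write $x_2=T$. Then $T\notin\La$ and $r(t)=\om t+T$.

The function $a_1$ has simple poles at $0$ and $T$ and no others. After an affine change of coordinate, $a_1=z_T$. So $F$ is invariant under $t\mapsto T-t$ and under $r$, and hence under their composition $t\mapsto-\om t$. It follows that $F$ is invariant under multiplication by all sixth roots of unity and under translation by $\La+\La T$.

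Since $F$ is not constant, $\La+\La T$ is discrete. So $T\in\QQ(\om)$ and $\La+\La T=\alpha^{-1}\La$. The quotient map of $\CC$ by the group just described is $\wp(\alpha t)^3$. Therefore $F=g(\wp(\alpha t)^3)$, that is, $f=g\circ R_T$.
\end{proof}

\subsection{The quartic case}
\begin{lemma}\label{quartic}
Suppose $m=3$. Then, after an affine change of coordinate, $u(u^3+v^3)=1$ and $f=g\circ M$ for some rational map $g$.
\end{lemma}

\begin{proof}
Translate the coordinate so that $u(x_0)=0$. The point $x_0$ is fixed by $r$, so it is a triple zero of $u$. Consider
$$
u\,a_1a_2a_3=u(u^3+v^3).
$$
This function is invariant under $r$, and its poles lie among the poles of $u$. It is finite and non-zero at $x_0$. So it equals $Q(u)$, where $Q$ is a polynomial with $Q(0)\ne0$. We show that $Q$ is constant by comparing expansions at $x_0$ and $x_3$.

Choose $w$ near $\infty$ such that $1/w$ is a local coordinate as in Lemma \ref{local} and
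$$
z=z(w)=w+\sum_{j\ge0}c_jw^{-j}.
$$

{\it Expansion at $x_0$.} Here $a_k=z(\om^{k-1}w)$. Relation \eqref{equi} gives $c_j=0$ for $j\equiv1\pmod3$, and $u(x_0)=0$ gives $c_0=0$. Hence
$$
u=c_3w^{-3}+c_6w^{-6}+O(w^{-9}),\qquad v=w+c_2w^{-2}+O(w^{-5}),
$$
and
\begin{equation}\label{e0}
Q(u)=c_3+(c_6+3c_2c_3)w^{-3}+O(w^{-6}).
\end{equation}
In particular, $c_3=Q(0)\ne0$.

{\it Expansion at $x_3$.} Let $\xi=e^{\pi i/6}$, so that $\xi^2=\eta$. By Lemma \ref{local}, near $x_3$ there is a parameter $s\to\infty$ with $a_1=z(s/\xi)$ and $a_2=z(\xi s)$. By \eqref{equi}, $a_3=\xi^{-2}a_1+\xi^2a_2$. Using $c_0=c_1=c_4=c_7=0$, we obtain
\begin{align*}
a_3&=\sum_{j\ge2}2\cos\frac{(j-2)\pi}6\;c_js^{-j}=2c_2s^{-2}+\sqrt3\,c_3s^{-3}-c_6s^{-6}+O(s^{-8}),\\
a_1a_2&=s^2-c_3s^{-2}+O(s^{-4}),\\
a_1+a_2&=\sqrt3\,s+c_2s^{-2}+O(s^{-5}).
\end{align*}
Therefore $u=s/\sqrt3+c_2s^{-2}+O(s^{-3})$, and
\begin{align*}
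1/u&=\sqrt3\,s^{-1}-3c_2s^{-4}+O(s^{-5}),\\
Q(u)/u=a_1a_2a_3&=2c_2+\sqrt3\,c_3s^{-1}-(c_6+2c_2c_3)s^{-4}+O(s^{-5}).
\end{align*}
So $Q(u)/u$ tends to $2c_2$ as $u\to\infty$, and $Q(u)=c_3+2c_2u$.

Comparing the coefficients of $s^{-4}$ now gives $c_6=c_2c_3$. On the other hand, \eqref{e0} gives $c_6+3c_2c_3=2c_2c_3$, that is, $c_6=-c_2c_3$. Since $c_3\ne0$, we conclude that $c_2=0$. Thus $Q$ is a non-zero constant, and after rescaling the coordinate, $Q=1$.

The rational functions $h$ with $h\circ a_1=h\circ a_2=h\circ a_3$ form a subfield of $\CC(z)$. It contains $f$, and it contains $M$ by Lemma \ref{exM}. By L\"uroth's theorem it equals $\CC(h_0)$ for some $h_0$. At $x_3$ the ratio $a_2/a_1$ takes the value $\eta$, a primitive sixth root of unity. By Lemma \ref{local} applied to $h_0$, the local degree of $h_0$ at $\infty$ is a multiple of $6$. Since $\deg h_0$ divides $\deg M=8$, we get $\deg h_0=8$. So the subfield is $\CC(M)$, and $f=g\circ M$.
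\end{proof}

\subsection{The classification}
\noindent{\it Proof of Theorem \ref{main}.}
Type (I) satisfies McMullen's condition. Types (II) and (III) are CTP maps by Lemmas \ref{exR} and \ref{exM}. Post-composition preserves the CTP property, so the condition in the theorem is sufficient.

Conversely, let $(f,A)$ be a mixing CTP map. By Lemma \ref{marked}, we may assume that $A\smm E$ is $\{0,\infty\}$ or $\{\infty\}$.

In the first case, each branch in $E$ is a constant multiple of $a_1$. So $f$ is invariant under the corresponding maps $z\mapsto\ep z$. These generate a finite cyclic group, of order $n$ say. Then $f=g(z^n)$, and after rescaling we are in type (I).

In the second case, suppose first that some triple $a_1,a_2,a_3$ in $E$ has $m=1$. Every branch in $E$ is an affine combination of $a_1$ and $a_2$, and hence an affine function of $a_1$. These affine maps preserve $f$. So they generate a finite group of rotations about a common center, and we are again in type (I).

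Otherwise, every triple in $E$ is an equilateral triangle by Lemma \ref{poles}. No four points in the plane have this property, so $\#E=3$. By Lemmas \ref{cubic} and \ref{quartic}, we are in type (II) or (III).

For uniqueness, consider the degree over $\CC(a_1)$ of the field generated by the branches in $E$. It depends only on $(f,A)$, and it is unchanged by post-composition. It is $1$ in type (I), and $2$ in type (II) by Lemma \ref{exR}. It is $3$ in type (III), since $u+v$ has three simple poles on $\G$. So the type is unique.

In type (II), $T$ is the difference of the two poles of a branch on $X\cong\CC/\La$. So it is unique up to automorphisms of this elliptic curve. Finally, under McMullen's condition, \eqref{mc} shows that the branches are M\"obius functions of one another. So the type is (I). \qed

\vskip 0.24cm
\noindent{\it Proof of Corollary \ref{dyn}.}
(1) We have $P_f=V_f\cup f(P_f)$. So $P_f\ne V_f$ implies that the regular set is non-empty. If it were all of $P_f$, then $f$ would be constant on $P_f$ by Lemma \ref{marked}. Hence $(f,P_f)$ is mixing.

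(2) The map $f_0$ has three critical values. By analytic continuation of the branches, the regular marked points can be placed over any $b\notin V_{f_0}$, and the cross-ratio of $A$ does not depend on $b$. Choose $b$ such that $V_{f_0}\cup\{b\}$ has this cross-ratio. Let $\mu$ be a M\"obius map that sends this set to $A$, and set $f=\mu\circ f_0$.

Then $f(A)\subset A$, and $V_f$ consists of three points of $A$. At least two of these points are in $E$, so $f$ sends them to the fourth point $\mu(b)$. Thus $P_f=A$. The remaining assertions follow from Theorems \ref{main} and \ref{regular}. \qed

\section{Indecomposable CTP maps}
We use the genus zero case of \cite[Theorem 1.1]{NZ}. Write $\mathfrak A_\ell$ and $\mathfrak S_\ell$ for the alternating and symmetric groups, and $C_k$ for the cyclic group of order $k$.

\begin{theoremA}[Neftin--Zieve]
There is a constant $N_0$ such that the monodromy group $G$ of every indecomposable rational map of degree $d\ge N_0$ satisfies one of the following.
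\begin{itemize}
\item[{\rm(i)}] $G=\mathfrak A_d$ or $\mathfrak S_d$.
\item[{\rm(ii)}] $G=\mathfrak A_\ell$ or $\mathfrak S_\ell$, acting on the $d=\ell(\ell-1)/2$ two-element subsets of $\{1,\dots,\ell\}$.
\item[{\rm(iii)}] $\mathfrak A_\ell^2<G\le\mathfrak S_\ell^2\rtimes C_2$, acting on the $d=\ell^2$ points of $\{1,\dots,\ell\}^2$.
\item[{\rm(iv)}] $G\le C_p^i\rtimes C_k$ and $d=p^i$, where $p$ is prime, $i\le2$ and $k\le6$.
\end{itemize}
\end{theoremA}

\noindent{\it Proof of Theorem \ref{indec}.}
The map $M$ is decomposable, and so is $R_T$, which is the cube of a map of degree $|\alpha|^2>1$. So in the mixing case Theorem \ref{main} shows that $f$ is a power map, whatever its degree.

Now let $(f,A)$ be regular. By Lemmas \ref{marked} and \ref{crit}, we may pass to a subset and assume $A=\{a_1,a_2,a_3,a_4\}$. Take $N=\max(N_0,100)$ and apply Theorem A.

{\it Case} (i). The group $G_{12}$ moves $a_3$ to $d-2$ different points. This contradicts Lemma \ref{two}.

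{\it Case} (ii). Regard the $a_k$ as two-element sets, with union $U$. If $a_k\not\subset a_i\cup a_j$ for some $i\ne j$, then $G_{ij}$ moves $a_k$ to more than two points. So by Lemma \ref{two}, $a_i\cup a_j=U$ for all $i\ne j$. If $\#U=4$, the four sets are pairwise disjoint, which is impossible. If $\#U=3$, there are only three two-element subsets of $U$, which is also impossible.

{\it Case} (iii). Let $s_k$ be the first coordinate of $a_k$. As in case (ii), Lemma \ref{two} gives $\{s_i,s_j\}=\{s_1,s_2,s_3,s_4\}$ for all $i\ne j$. So two of the $s_k$ coincide, and then all of them do. The same holds for the second coordinates. This contradicts $a_1\ne a_2$.

{\it Case} (iv). Here $p>6$. The group $G$ is primitive, with a regular normal subgroup $C_p^i$ and a cyclic point stabilizer. The stabilizer acts irreducibly on $C_p^i$. So we may identify the fiber with the field of $d$ elements in such a way that $G$ consists of maps $t\mapsto\ep t+c$ and contains all translations.

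A non-trivial element of $G$ of order $o$ has at most one fixed point, and its other cycles have length $o$. Let $o_\nu$ be the order of the monodromy at $\nu\in V_f$. The Riemann--Hurwitz formula gives
$$
\sum_{\nu\in V_f}\Big(1-\frac1{o_\nu}\Big)\le2.
$$
If $\#V_f=2$, then $f$ is a power map. Otherwise $o_\nu\in\{2,3\}$ for some $\nu$. The monodromy at $\nu$ then has a linear part $\ep$ of order $o_\nu$. All maps with this linear part are conjugate in $G$, so each of them is the monodromy along some path to $\nu$.

Let $a,a'$ be distinct points of $A$. The map $t\mapsto a'+\ep(t-a)$ has a cycle of length $o_\nu$ through $a$ and $a'$. By Lemma \ref{crit}(c), this cycle contains a third point of $A$. So $o_\nu=3$ and
$$
a'+\ep(a'-a)\in A\qquad\text{for all distinct }a,a'\in A.
$$
After an affine change of coordinate, $0,1\in A$. The pairs $(0,1)$ and $(1,0)$ give $A=\{0,1,-\ep^2,-\ep\}$. The pair $(-\ep,-\ep^2)$ then gives $-1\in A$, which is false since $p>3$. Hence $f$ is a power map. \qed

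\end{document}
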